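\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\hol}{\mathrm{hol}}

\title{Refined Amplitudes on Compact K3 and the Gopakumar--Vafa Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study one-loop amplitudes of the heterotic string on $K3\times T^2$ that refine the topological couplings $F_g$. So far, such amplitudes have been matched with the refined topological string only in the field theory limit, where they give the Nekrasov partition function. Here the modular integrals are evaluated at the string level. Non-BPS states drop out in the holomorphic limit, but the known couplings with $\bar T$-vector insertions give the wrong spin content at every right-moving level above the lowest. We then introduce an exactly solvable background with four twist parameters, which leaves the compact K3 untouched and uses no R-symmetry. When one auxiliary fugacity is set to zero, the holomorphic limit of a two-point function in this background is the second derivative of the refined Gopakumar--Vafa free energy of the perturbative BPS spectrum, including all winding and oscillator states.

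\medskip
\noindent\textbf{Keywords:} String Amplitudes, Heterotic String, Refined Topological String, Omega-Background, BPS States, Modular Integrals.

\section{Summary}

The free energy of the topological string is computed by physical amplitudes of gravitons and graviphotons \cite{AGNT1,BCOV}. For a K3-fibred Calabi--Yau threefold with a large base, these are one-loop amplitudes of the heterotic string on $K3\times T^2$ \cite{AGNT2}. Their holomorphic limit \cite{MM} is the Gopakumar--Vafa expansion \cite{GV} for all curve classes of the fibre. The correspondence thus holds for a whole string spectrum, of which gauge theory sees only the lightest states.

The refined topological string keeps track of both spins of the five-dimensional BPS states \cite{HIV,IKV}. Let $N^\alpha_{j_-j_+}$ be the number of multiplets of charge $\alpha$ and spins $(j_-,j_+)$ under $SU(2)_-\times SU(2)_+$. Up to an overall sign convention, the refined free energy is
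\begin{equation}\label{Fref}
F_{\rm ref}=\sum_{\alpha>0}\sum_{k\geq1}\sum_{j_\pm}(-1)^{2j_-+2j_+}N^\alpha_{j_-j_+}\,
\frac{\chi_{j_-}(k\ep_-)\,\chi_{j_+}(k\ep_+)}{4k\,\sin\pi k\ep_1\,\sin\pi k\ep_2}\;e^{2\pi ik\,\alpha\cdot t}\,,
\end{equation}
where $\ep_{1,2}=\ep_+\pm\ep_-$ and $\chi_j(z)=\sum_{m=-j}^{j}e^{4\pi imz}$. An amplitude that plays the role of $F_g$ for \eqref{Fref} should have three properties:
\begin{enumerate}
\item[\emph{(i)}] \emph{Solvable background}: it is computed in an exactly solvable worldsheet theory.
\item[\emph{(ii)}] \emph{Gauge theory}: its lightest charged states give the Nekrasov partition function \cite{Nek,NO}.
\item[\emph{(iii)}] \emph{String spectrum}: it yields \eqref{Fref} for the whole tower of BPS states of the compact model.
\end{enumerate}

Several proposals exist. Self-dual insertions of the vector partner of the dilaton \cite{AHNT} satisfy \emph{(i)}, but miss an $\ep_+$-dependent factor in \emph{(ii)}. The background of \cite{NakOog} supplies this factor by an R-symmetry twist, which requires a non-compact K3 with an isometry. Antoniadis, Florakis, Hohenegger, Narain and Zein Assi \cite{AFHNZ1,AFHNZ2,Thesis} inserted instead the vector partner of the modulus $\bar T$. Their couplings $F_{g,n}$ satisfy \emph{(i)} and \emph{(ii)}, also at the instanton level. Their BPS nature was left open in \cite{Thesis}, and obstructions to a holomorphic anomaly equation were found in \cite{AFHNZ3}. More recently, building on \cite{AA}, a BPS-saturated amplitude was obtained in \cite{AAFJ} from a Melvin twist that also rotates $T^4/\mb Z_2$. That twist exists only at rational $\ep_+$, and the result was continued in $\ep_+$ and matched in the field theory limit. On the geometric side, refined multiplicities for compact threefolds have been proposed in \cite{HK,KKP,HKK,CKS}, while the worldsheet definition of \cite{BS} needs a torus action on the threefold. To our knowledge, no string amplitude has been shown to satisfy \emph{(iii)}.

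In this work we obtain one. We twist the two space-time planes along $T^2$, with independent angles $a_{1,2}=a_+\pm a_-$ for the right-movers and $b_{1,2}=b_+\pm b_-$ for the left-movers. Let $\mc W$ be the one-loop two-point function of the complex structure modulus of $T^2$ in this background. In a holomorphic limit specified in Section~\ref{sec:limit}, we show that
\begin{equation}\label{main}
\mc W^{\hol}\Big|_{a_\pm=\ep_\pm,\;\;b_+=\ep_+,\;\;e^{2\pi ib_-}=\,0}=\mc D^2F_{\rm ref}\,,
\end{equation}
where $\mc D$ is the derivative along that modulus. This holds for any compact K3 superconformal theory and to all orders in $\alpha'$ and $\ep_\pm$. The same method gives the holomorphic limit of the $F_{g,n}$ of \cite{Thesis}, and shows that they do not satisfy \emph{(iii)}.

All our statements concern the heterotic one-loop order, that is, the K3 fibre classes of the dual threefold. The terms of zero charge are not considered. The fugacity $e^{2\pi ib_-}$ is set to zero after the holomorphic limit has been taken and the series in the twists has been summed.

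Section~\ref{sec:spec} fixes the notation and describes the BPS spectrum. The background and the amplitude are constructed in Section~\ref{sec:real}, and the modular integrals are evaluated in Section~\ref{sec:limit}. In Section~\ref{sec:GV} we derive \eqref{main} and compare with the $\bar T$-vector couplings. Two technical computations are left to the appendices.

\section{The Perturbative BPS Spectrum}\label{sec:spec}

\subsection{Lattice and Moduli}

We take the left-movers to be supersymmetric. Wilson lines are turned on in an even self-dual lattice of rank $s$. The case $s=0$ covers any K3 compactification without Wilson lines, and $s=8$ corresponds to an unbroken $E_8$, as in \cite{Thesis}. A charge vector is written $\gamma=(m_2,n_2,\alpha)$. Here $m_2$ and $n_2$ are the momentum and winding on the second circle, and $\alpha=(m_1,n_1,Q)\in\Gamma_{1,1+s}$ is the five-dimensional charge. With moduli $t=(T,U,Y)=x+iy$, the products are
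\begin{equation}
\alpha\cdot t=m_1U+n_1T-Q\cdot Y\,,\quad t^2=2TU-Y^2\,,\quad\alpha^2=2m_1n_1-Q^2\,,
\end{equation}
and $\gamma^2=\alpha^2-2m_2n_2$. The Wilson line on the first circle is $A=\mathrm{Im}\,Y/U_2$, and the volume of $T^2$ is $\mc V=T_2-\frac12U_2A^2$. In these variables,
\begin{equation}\label{mu}
y^2=2U_2\mc V\,,\qquad\alpha\cdot y=U_2\,\mu(\alpha)+n_1\mc V\,,\qquad\mu(\alpha)=m_1-Q\cdot A+\tfrac12n_1A^2\,.
\end{equation}
The charges of $\gamma$ under the torus currents $\partial X$ and $\bar\partial X$ are proportional to
\begin{equation}
P_L=m_2+\alpha\cdot\bar t+\tfrac12n_2\,\bar t^{\,2}\,,\qquad P_R=P_L+2i\mc V\,(n_1+n_2\bar U)\,.
\end{equation}
Up to normalisation and signs of the charges, these are the complex conjugates of the momenta of \cite{Thesis}. They are the products of $\gamma$ with a left-moving and a right-moving null vector. The weight of $\gamma$ in the lattice sum is
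\begin{equation}
\mc B_\gamma=e^{-2\pi\tau_2|P_L|^2/y^2}\,\bar q^{\,-\gamma^2/2}\,,\qquad q=e^{2\pi i\tau}\,.
\end{equation}

\subsection{Spin Content}

The internal theory is a unitary $(4,0)$ superconformal theory with discrete spectrum and $(c,\bar c)=(6,20-s)$, which gives a modular invariant $\mc N=2$ vacuum. Nothing else is assumed about it. Let $J$ be the Cartan generator of its left-moving $SU(2)$ current algebra, and define the Ramond trace
\begin{equation}
\mc Z(z)=\mathrm{Tr}_R\,(-1)^{2J}e^{4\pi izJ}\,q^{L_0-\frac14}\,\bar q^{\,\bar L_0-\frac{\bar c}{24}}\,.
\end{equation}
For $z\neq0$ this is not an index and receives contributions from all states. By unitarity, only non-negative powers of $q$ occur. The Ramond ground states are singlets or doublets, so that
\begin{equation}\label{ground}
\mc Z(z)\big|_{q^0}=\bar q^{\,-\bar c/24}\big[f_H(\bar q)-2\cos(2\pi z)\,f_V(\bar q)\big]\,.
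\end{equation}
Spectral flow maps the doublets to states with $L_0=0$. Hence $f_V=1+\dots$ is the vacuum character of the right-moving chiral algebra. Moreover $f_H(0)=0$, since a singlet with $\bar L_0=0$ would flow to a free fermion and enlarge the space-time supersymmetry.

Now decompactify the second circle and choose the light-cone gauge along the first, so that the little group $SO(4)$ is manifest. A BPS state of charge $\alpha$ has its left-movers in a ground state. By level matching, its right-movers are at level
\begin{equation}
N=1+\tfrac12\alpha^2\,.
\end{equation}
According to Appendix~\ref{app:spin}, the left-moving ground states form the universal factor $(\frac12,0)+2(0,0)$, multiplied by $(0,0)$ for $f_H$ and by $(0,\frac12)$ for $f_V$. The four right-moving space-time bosons transform as $(\frac12,\frac12)$. It is useful to give the two sources of $SU(2)_+$ spin separate parameters, and to set
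\begin{equation}\label{Ndef}
\sum_{N\geq0}\mc N_N(a_-,a_+;b_+)\,\bar q^N=
\frac{f_H(\bar q)-2\cos(2\pi b_+)\,f_V(\bar q)}
{\prod_{d\geq1}(1-\bar q^d)^s\prod_{\pm,\pm}\big(1-e^{2\pi i(\pm a_+\pm a_-)}\bar q^d\big)}\,.
\end{equation}
The multiplicities in \eqref{Fref} are then given by
\begin{equation}\label{spin}
\sum_{j_\pm}(-1)^{2j_-+2j_+}N^\alpha_{j_-j_+}\,\chi_{j_-}(\ep_-)\chi_{j_+}(\ep_+)=\mc N_N(\ep_-,\ep_+;\ep_+)\,.
\end{equation}
The denominator of \eqref{Ndef} is familiar from the refined G\"ottsche formula \cite{KKV,HK,KKP}. Our task is to produce \eqref{spin}, with the multi-covering structure of \eqref{Fref}, from an amplitude.

\section{A Heterotic Background with Four Twists}\label{sec:real}

\subsection{Setup and Vertex Operators}

Let $\mb Z^{1},\mb Z^{2}$ and $\mb X$ be complex $(1,0)$ superfields for space-time and for $T^2$. In the free action we replace
\begin{equation}\label{background}
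D\mb Z^i\to\big(D+2\pi i\,a_i\,D\mb X\big)\mb Z^i\,,\qquad
\bar\partial\mb Z^i\to\big(\bar\partial+2\pi i\,b_i\,\bar\partial\mb X\big)\mb Z^i\,.
\end{equation}
The fields $\bar{\mb Z}^i$ are given the opposite charges and are coupled to the same $\mb X$. The internal theory is unchanged. Independent couplings to $\partial X$ and $\bar\partial X$ go back to the flux tube models of Russo and Tseytlin \cite{RT}. The use of a complex, null, coordinate $X$ follows \cite{AGNT2,NakOog,AA}, and for $a=b$ one recovers the holomorphic Melvin twist.

The field $\bar{\mb X}$ does not enter \eqref{background}. On any worldsheet, the integral over its non-zero modes therefore imposes $D\bar\partial\mb X=0$, and the connections in \eqref{background} are flat. Locally $\mb X=\mb X_L+X_R$, and the fields $e^{2\pi i(a_i\mb X_L+b_iX_R)}\mb Z^i$ are free. The model is thus superconformal to all orders in $\alpha'$. It does not preserve space-time supersymmetry in general.

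At linear order, $a_-$ is the anti-self-dual graviphoton and $a_+$ is the self-dual dilaton vector of \cite{AHNT}. Similarly, $b_+$ is the self-dual $\bar T$-vector of \cite{AFHNZ1} and $b_-$ is the anti-self-dual $U$-vector. The terms $a_ib_i|Z^i|^2\partial X\bar\partial X$ are the back-reaction on the complex structure of the torus.

At genus one, only the zero modes of $X$ contribute. We write
\begin{equation}
\xi_L=-2i\tau_2\,\partial X\,,\qquad\xi_R=2i\tau_2\,\bar\partial X\,,\qquad\hat a=a\,\xi_L\,,\qquad\hat b=b\,\xi_R\,.
\end{equation}
Since $X$ is null, passing from the Lagrangian to the Hamiltonian lattice sum produces no contractions \cite{AGNT2,Thesis}. With a suitable normalisation of $X$, it amounts to the substitution
\begin{equation}
\xi_{L,R}=i\tau_2\,P_{L,R}/y^2\,.
\end{equation}
These quantities have modular weights $(0,-1)$ and $(-1,0)$, respectively.

The amplitude we consider has two insertions of the vertex operator $\int\partial X\bar\partial X$ of the modulus $U$. We normalise it to be $\mc V\xi_L\xi_R/\tau_2$. This is the factor obtained by acting on $\mc B_\gamma$ with
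\begin{equation}\label{Ddef}
\mc D=\frac1{2\pi i}\Big(\partial_U+A\cdot\partial_Y+\tfrac12A^2\,\partial_T\Big)\,,\qquad
\mc D\,e^{2\pi i\alpha\cdot t}=\mu(\alpha)\,e^{2\pi i\alpha\cdot t}\,.
\end{equation}
In powers of $\mc D$, the coefficients $A$ are held fixed.

\subsection{Evaluation of the Integrand}

We use
\begin{equation}\label{theta}
\vt_1(z)=2q^{1/8}\sin\pi z\prod_{d\geq1}(1-q^d)(1-e^{2\pi iz}q^d)(1-e^{-2\pi iz}q^d)\,,
\end{equation}
and denote by $\bar\vt_1(z)$ the same series in $\bar q$. Each complex boson $Z^i$ is coupled to a flat connection and contributes
\begin{equation}\label{boson}
\prod_{m,n}\frac1{(m+n\tau+\hat b_i)(m+n\bar\tau+\hat a_i)}=
\frac{\eta\bar\eta}{\vt_1(\hat b_i)\,\bar\vt_1(\hat a_i)}\;e^{-\frac{\pi}{2\tau_2}(\hat a_i-\hat b_i)^2}\,.
\end{equation}
For $\hat a_i=\hat b_i^*$ this is the standard determinant \cite{RS}, and the general case follows by analyticity. The cross term in the exponent is proportional to the local operator $\int\partial X\bar\partial X$. It can be absorbed in a shift of $U$, and we choose the scheme in which it is absent.

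The space-time fermions are twisted by $\hat b_i$. Together with the internal theory, and after the sum over spin structures of Appendix~\ref{app:spin}, they give
\begin{equation}\label{fermion}
\frac{\vt_1(\hat b_-)^2}{\eta^2}\,\mc Z(\hat b_+)\;e^{\frac{\pi}{2\tau_2}(\hat b_1^2+\hat b_2^2)}\,.
\end{equation}
The oscillators along $T^2$ cancel against the ghosts and superghosts. In the odd spin structure, one vertex operator is taken in the $(-1)$-picture, $e^{-\varphi}\psi\,\bar\partial X$, where $\psi$ is the partner of $X$. With the term $e^{\varphi}\bar\psi\,\partial X$ of the picture-changing operator, it absorbs the zero modes of $\psi$ and $\bar\psi$ and gives back $\partial X\bar\partial X$, as in \cite{AGNT2}. The sign of this spin structure only decides which factor of the Lorentz group is called $SU(2)_-$.

Collecting these factors, and fixing the overall normalisation, we find
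\begin{align}
\mc W&=\frac12\int_{\mc F}\frac{d^2\tau}{\tau_2}\sum_\gamma\mc B_\gamma\Big(\frac{\mc V\xi_L\xi_R}{\tau_2}\Big)^2\,\mc I(a\xi_L,b\xi_R)\,,\label{W}\\
\mc I(\hat a,\hat b)&=\frac{\vt_1(\hat b_-)^2\,\mc Z(\hat b_+)}{\vt_1(\hat b_-+\hat b_+)\,\vt_1(\hat b_--\hat b_+)}\;
\frac{\bar\eta^{\,2-s}\;e^{-\frac{\pi}{2\tau_2}(\hat a_1^2+\hat a_2^2)}}{\bar\vt_1(\hat a_1)\,\bar\vt_1(\hat a_2)}\,.\label{I}
\end{align}
As usual, \eqref{W} is a generating function, to be read order by order in the twists:
\begin{equation}\label{Iexp}
\mc I(a\xi_L,b\xi_R)=\sum_{g,n\geq0}\Phi_{g,n}(\tau;a,b)\,\xi_L^{2g-2}\xi_R^{2n}\,.
\end{equation}
The coefficient $\Phi_{g,n}$ is a homogeneous rational function of the twists, with modular weights $(2n,2g-2-\frac s2)$. Thanks to the two vertex operators, every term of \eqref{W} is polynomial in $\xi_{L,R}$, including $g=0$. The integrand is not holomorphic in $\bar\tau$, and it involves non-BPS states.

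\subsection{The $\bar T$-Vector Couplings}

The background of \cite{AFHNZ1,Thesis} has $a_-=\ep_-$, $b_+=\ep_+$ and $a_+=b_-=0$, and has no term quadratic in the twists. In our notation, its couplings for $g\geq1$ are
\begin{align}
F_{g,n}&=\frac12\int_{\mc F}\frac{d^2\tau}{\tau_2}\,\Phi^{\bar T}_{g,n}\sum_\gamma\mc B_\gamma\,\xi_L^{2g-2}\xi_R^{2n}\,,\label{Fgn}\\
\sum_{g,n\geq0}\Phi^{\bar T}_{g,n}\,\hat a^{2g}\hat b^{2n}&=G(\hat a,\hat b)\,e^{\pi\hat b^2/\tau_2}\,\frac{\mc Z(\hat b)}{\bar\eta^{\,4+s}}\,,\label{PhiT}
\end{align}
where $G$ is the non-holomorphic determinant recalled in Appendix~\ref{app:det}. For $T^4/\mb Z_2$ and $s=8$ this is the expression of \cite{Thesis}. We use the same formula for a general internal theory.

\section{Holomorphic Limit of the Modular Integrals}\label{sec:limit}

Both \eqref{W} and \eqref{Fgn} are built from integrals of the form
\begin{equation}\label{J}
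\mc J=\frac12\int_{\mc F}\frac{d^2\tau}{\tau_2}\,\Phi(\tau)\sum_\gamma\mc B_\gamma\,\xi_L^{\ell_L}\xi_R^{\ell_R}\Big(\frac{\mc V}{\tau_2}\Big)^{\ell}\,,
\end{equation}
with even $\ell_L,\ell_R,\ell\geq0$. The function $\Phi$ has modular weights $(\ell_R-\ell,\ell_L-\ell-\frac s2)$ and an absolutely convergent expansion
\begin{equation}\label{class}
\Phi=\sum_{p=0}^{p_{\max}}\tau_2^{-p}\sum_{h\geq0,\;\bar h\geq-1}c_p(h,\bar h)\,q^h\bar q^{\bar h}\,,\qquad\bar h-h\in\mb Z\,.
\end{equation}
For $\Phi_{g,n}$ this is clear from \eqref{I}, and for $\Phi^{\bar T}_{g,n}$ it is shown in Appendix~\ref{app:det}. We denote by $[\Phi]$ the part of $\Phi$ with $p=h=0$, and by $[\Phi]_N$ its coefficient of $\bar q^{N-1}$. Since neither $p$ nor $h$ can be negative, $[\,\cdot\,]$ respects products.

\subsection{Unfolding}

We expand in the axions, $\mc J=\sum_\beta\mc J_\beta(y)\,e^{2\pi i\beta\cdot x}$, taking the Fourier modes under the integral sign. At large $\tau_2$, the integral over $\tau_1$ is performed first. We only need the modes with $\beta\cdot y\neq0$, which are infrared finite. The method is that of \cite{HM,Bor,MM}, but our $\Phi$ is not almost holomorphic, so we give the steps.

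Poisson summation over $m_2$ trades it for an integer $k$. The pair $(k,n_2)$ gives the two winding numbers of the worldsheet around the second circle. Modular transformations permute the corresponding terms as they permute these pairs (see Theorems 4.1 and 5.2 of \cite{Bor}). The term $(0,0)$ does not depend on $x$, and all the others are images of terms with $n_2=0$.

For $n_2=0$, put $u=m_2+\alpha\cdot x$, so that $P_L=u-i\alpha\cdot y$. The Fourier transform in $u$ is Gaussian, with mean $-iky^2/2\tau_2$ and variance $y^2/4\pi\tau_2$. Therefore,
\begin{equation}\label{poisson}
\sum_{m_2}\mc B_\gamma\,\xi_L^{\ell_L}\xi_R^{\ell_R}=\sqrt{\frac{y^2}{2\tau_2}}\;\bar q^{\,-\alpha^2/2}\sum_{k\in\mb Z}e^{2\pi ik\alpha\cdot x}\,
e^{-\frac{\pi k^2y^2}{2\tau_2}-\frac{2\pi\tau_2(\alpha\cdot y)^2}{y^2}}\,\big\langle\xi_L^{\ell_L}\xi_R^{\ell_R}\big\rangle\,.
\end{equation}
On the right-hand side,
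\begin{equation}\label{xi}
\xi_L=\frac k2+\tau_2\frac{\alpha\cdot y}{y^2}+i\zeta\,,\qquad\xi_R=\xi_L-\frac{n_1\tau_2}{U_2}\,,
\end{equation}
and the brackets denote the average over a centred Gaussian variable $\zeta$ of variance $\tau_2/4\pi y^2$.

To justify the unfolding, note that $|\Phi|\leq Ce^{2\pi\tau_2}$ on $\mc F$. A point with $\tau_2\leq1$ is equivalent to a point of $\mc F$ whose imaginary part is at most $1/\tau_2$. Modularity then gives
\begin{equation}\label{bound}
|\Phi(\tau)|\leq C'e^{3\pi/\tau_2}\qquad\text{for }\tau_2\leq1\,.
\end{equation}
For $y^2>6$, this growth is dominated by the factor $e^{-\pi k^2y^2/2\tau_2}$ in \eqref{poisson}. The integral over the images of $\mc F$ in the strip thus converges absolutely. The terms $(k,\alpha)$ and $(-k,-\alpha)$ are equal, and we obtain the exact expression
\begin{equation}\label{exact}
\mc J_\beta=\sum_{\substack{k\geq1\\k\alpha=\beta}}\sqrt{\frac{y^2}2}\int_0^\infty\frac{d\tau_2}{\tau_2^{3/2}}\,
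e^{-\frac{\pi k^2y^2}{2\tau_2}-\frac{2\pi\tau_2(\alpha\cdot y)^2}{y^2}}\,
\big\langle\xi_L^{\ell_L}\xi_R^{\ell_R}\big\rangle\Big(\frac{\mc V}{\tau_2}\Big)^{\ell}\,C_\alpha(\tau_2)\,,
\end{equation}
where
\begin{equation}\label{Calpha}
C_\alpha(\tau_2)=\int_0^1d\tau_1\,\bar q^{\,-\alpha^2/2}\,\Phi=\sum_{p,h}c_p\big(h,h+\tfrac12\alpha^2\big)\,\tau_2^{-p}\,e^{-4\pi h\tau_2}\,.
\end{equation}
By dominated convergence, $C_\alpha\to[\Phi]_N$ as $\tau_2\to\infty$, with $N=1+\frac12\alpha^2$.

\subsection{Decoupling of the Non-BPS States}

The holomorphic limit sends $\bar t$ to infinity at fixed $t$. Since $e^{2\pi i\beta\cdot x}=e^{2\pi i\beta\cdot t}e^{2\pi\beta\cdot y}$, it is defined mode by mode as
\begin{equation}
\mc J^{\hol}=\sum_{\beta}e^{2\pi i\beta\cdot t}\,\lim_{y\to\infty}e^{2\pi\beta\cdot y}\,\mc J_\beta(y)\,.
\end{equation}
For the refined amplitudes, the direction of the limit matters. We take
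\begin{equation}\label{direction}
\mc V\to\infty\,,\qquad U_2\to\infty\,,\qquad\mc V/U_2\to\rho\in[0,\infty)\,,\qquad A\ \text{fixed}\,,
\end{equation}
and keep the modes for which $\mu+\rho n_1\neq0$. We write $\alpha>0$ when $\mu(\alpha)+\rho n_1>0$, and define
\begin{equation}
\kappa=\frac{\mu(\alpha)}{\mu(\alpha)+\rho\,n_1}\,.
\end{equation}

Let $\alpha>0$. In \eqref{exact}, substitute
\begin{equation}
\tau_2=w\,\tau_*\,,\qquad\tau_*=\frac{k\,y^2}{2\,\alpha\cdot y}\,,\qquad S=2\pi k\,\alpha\cdot y\,.
\end{equation}
By \eqref{mu}, both $S$ and $\tau_*$ tend to infinity in the limit \eqref{direction}. The $k$-th term of $e^{2\pi\beta\cdot y}\mc J_\beta$ becomes
\begin{equation}\label{laplace}
\frac1k\int_0^\infty d\nu_S(w)\,\big\langle\xi_L^{\ell_L}\xi_R^{\ell_R}\big\rangle\Big(\frac{\alpha\cdot y}{kwU_2}\Big)^{\ell}\,C_\alpha(w\tau_*)\,,
\end{equation}
where
\begin{equation}
d\nu_S=\sqrt{\frac S{2\pi}}\;e^{-\frac S2\left(w+\frac1w-2\right)}\,\frac{dw}{w^{3/2}}
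\end{equation}
is a probability measure that concentrates at $w=1$.

The variance of $\zeta$ is $k^2w/4S$, and tends to zero. From \eqref{xi}, we then have
\begin{equation}
\xi_L\to\tfrac12k(1+w)\,,\qquad\xi_R\to\tfrac12k(1+w)-kw(1-\kappa)\,,
\end{equation}
which equal $k$ and $k\kappa$ at $w=1$. Also $\alpha\cdot y/U_2\to\mu+\rho n_1$ and $C_\alpha(w\tau_*)\to[\Phi]_N$, and all these limits are uniform near $w=1$.

It remains to bound the tails. Once $\tau_*\geq3\pi$, \eqref{bound} and \eqref{Calpha} give $|C_\alpha(w\tau_*)|\leq C''e^{1/w}$ for all $w>0$. The other factors form a Laurent polynomial in $w$ with bounded coefficients. The integrand of \eqref{laplace} is therefore bounded by a multiple of $e^{2(w+1/w)}$, whose integral against $d\nu_S$ outside any neighbourhood of $w=1$ tends to zero.

For $\alpha<0$, the same estimate with $|\alpha\cdot y|$ gives $\mc J_\beta=O(e^{-2\pi|\beta\cdot y|})$, and these modes drop out. Consequently,
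\begin{equation}\label{Jhol}
\mc J^{\hol}=\sum_{\alpha>0}\sum_{k\geq1}k^{\ell_L+\ell_R-\ell-1}\,\kappa^{\ell_R}\,\big(\mu(\alpha)+\rho n_1\big)^{\ell}\,[\Phi]_N\;e^{2\pi ik\alpha\cdot t}\,.
\end{equation}

Only the left-moving ground states survive in \eqref{Jhol}. The reason can be read off \eqref{exact}: a state with $h>0$ has action $2\pi k\sqrt{(\alpha\cdot y)^2+2hy^2}$, and its excess over the BPS value diverges with $\mc V$. For $\ell_R=\ell=0$, one recovers the polylogarithms of \cite{MM}, with no dependence on $\rho$.

\section{The Refined Gopakumar--Vafa Expansion}\label{sec:GV}

\subsection{The Four-Parameter Amplitude}

From \eqref{ground}, \eqref{Ndef} and \eqref{theta}, the surviving part of the integrand \eqref{I} is
\begin{equation}
[\mc I(a,b)]_N=\mc K(b)\,\frac{\mc N_N(a_-,a_+;b_+)}{4\sin\pi a_1\,\sin\pi a_2}\,,
\end{equation}
where, in terms of $v=e^{2\pi ib_-}$,
\begin{equation}\label{K}
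\mc K(b)=\frac{\sin^2\pi b_-}{\sin\pi(b_-+b_+)\,\sin\pi(b_--b_+)}=\frac{(1-v)^2}{(1-v\,e^{2\pi ib_+})(1-v\,e^{-2\pi ib_+})}\,.
\end{equation}
We apply \eqref{Jhol} to each term of \eqref{Iexp}, with $\ell_L=2g$, $\ell_R=2n+2$ and $\ell=2$. The coefficient of $[\Phi_{g,n}]_N$ is
\begin{equation}
k^{2g+2n-1}\kappa^{2n}\mu(\alpha)^2=\frac{\mu(k\alpha)^2}{k}\;k^{2g-2}\,(k\kappa)^{2n}\,.
\end{equation}
The sum over $g$ and $n$ simply rebuilds $[\mc I(ka,k\kappa b)]_N$. Using \eqref{Ddef},
\begin{equation}\label{Whol}
\mc W^{\hol}=\mc D^2\sum_{\alpha>0}\sum_{k\geq1}\mc K(k\kappa b)\,
\frac{\mc N_N(ka_-,ka_+;k\kappa b_+)}{4k\,\sin\pi ka_1\,\sin\pi ka_2}\;e^{2\pi ik\alpha\cdot t}\,.
\end{equation}

We now choose $\rho=0$, so that $\bar U$ goes to infinity faster than the volume. Then $\kappa=1$ for every charge in the sum. Each Fourier coefficient of \eqref{Whol} is a rational function of $v$, regular at $v=0$, and $\mc K(kb)=1$ at that point for all $k$. Setting $a_\pm=\ep_\pm$ and $b_+=\ep_+$, and using \eqref{spin}, we arrive at
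\begin{equation}\label{result}
\mc W^{\hol}\big|_{v=0}=\mc D^2\sum_{\alpha>0}\sum_{k\geq1}\frac{\mc N_N(k\ep_-,k\ep_+;k\ep_+)}{4k\,\sin\pi k\ep_1\,\sin\pi k\ep_2}\;e^{2\pi ik\alpha\cdot t}=\mc D^2F_{\rm ref}\,.
\end{equation}
This establishes \eqref{main}. Equivalently, one may average \eqref{Whol} over $\mathrm{Re}\,b_-\in[0,1]$ at any finite $\mathrm{Im}\,b_->|\mathrm{Im}\,b_+|$.

Equation \eqref{result} determines every term of $F_{\rm ref}$ with $\mu(\alpha)\neq0$. For $s=8$ and a generic Wilson line $A$, this means every non-zero charge. For $s=0$, it leaves out the charges with $m_1=0$. These are obtained by the same computation in the T-dual background, where $T$ and $U$ are exchanged.

Let us explain why no R-symmetry was needed. Appendix~\ref{app:spin} shows that an $SU(2)_R$ twist by an angle $r$ would turn the numerator of $\mc K$ into $\sin\pi(b_-+r)\sin\pi(b_--r)$. The choice $r=b_+$ gives $\mc K=1$. This is the usual $\Omega$-background, which is not available on a compact K3. However, $r$ only acts on the universal factor $(\frac12,0)+2(0,0)$, through its two scalars. Sending $v$ to zero selects the state of extreme $SU(2)_-$ weight in this factor, which is an R-symmetry singlet. The result then no longer depends on $r$, and we may take $r=0$.

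\subsection{Comparison with the $\bar T$-Vector Couplings}

For the couplings \eqref{Fgn}, we use \eqref{Jhol} with $\ell_L=2g-2$, $\ell_R=2n$ and $\ell=0$. Inserting the determinant \eqref{Glimit}, we find
\begin{multline}\label{Thol}
\sum_{g\geq1,\,n\geq0}\ep_-^{2g}\ep_+^{2n}\,F^{\hol}_{g,n}=\sum_{\alpha>0}\sum_{k\geq1}\frac{e^{2\pi ik\alpha\cdot t}}{k}\\
\times\left\{\frac{\pi^2(\ep_-^2-\kappa^2\ep_+^2)\;\mc N_N(k\ep_-,0;k\kappa\ep_+)}{\sin\pi k(\ep_-+\kappa\ep_+)\,\sin\pi k(\ep_--\kappa\ep_+)}-(\ep_-\to0)\right\}\,.
\end{multline}
The holomorphic limit of these couplings is therefore a sum over BPS states. For $\rho=0$, it has the form of $4\pi^2\ep_1\ep_2F_{\rm ref}$, less its $\ep_-$-independent part. However, it contains $\mc N_N(\ep_-,0;\ep_+)$ in place of $\mc N_N(\ep_-,\ep_+;\ep_+)$. The $\bar T$-vector does not see the $SU(2)_+$ spin of the right-moving oscillators.

The two functions agree for $N=0$, which is the field theory result of \cite{AFHNZ1,Thesis}. They differ for every $N\geq1$. Indeed, the term $e^{2\pi iN\ep_-}$ in \eqref{Ndef} arises only from $N$ oscillators of level one acting on the vacuum. Its coefficient is
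\begin{equation}
-2\cos(2\pi\ep_+)\,\chi_{N/2}(\ep_+)\quad\text{in \eqref{spin}}\,,\qquad-2\cos(2\pi\ep_+)\,(N+1)\quad\text{in \eqref{Thol}}\,.
\end{equation}
The subtraction in \eqref{Thol} cannot hide this difference, because a non-zero periodic function of $\ep_-$ is never proportional to $1/(\ep_-^2-\ep_+^2)$. Hence \emph{(iii)} fails for every primitive charge with $N\geq1$.

The dilaton vector alone has the complementary defect. At $b_+=0$, the integrand \eqref{I} reduces to that of \cite{AHNT}, and \eqref{Whol} involves $\mc N_N(\ep_-,\ep_+;0)$. Each of these two proposals thus detects one of the two sources of $SU(2)_+$ spin.

\subsection{Field Theory Limit and First Excited Level}

For a root, $\alpha^2=-2$, one has $\mc N_0=-2\cos2\pi\ep_+$. Its contribution to $F_{\rm ref}$ in \eqref{result} is
\begin{equation}
-\sum_{k\geq1}\frac{\cos2\pi k\ep_+}{2k\,\sin\pi k\ep_1\,\sin\pi k\ep_2}\;e^{2\pi ik\alpha\cdot t}\,.
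\end{equation}
This is the one-loop free energy of a five-dimensional vector multiplet in the $\Omega$-background \cite{NO}, and it reduces to the four-dimensional one as $\alpha\cdot t\to0$. It arises for the Wilson line roots used in \cite{Thesis}, and equally for the winding root $\alpha=(1,-1,0)$ that becomes massless at $T=U$.

The higher levels can be made explicit. The index $\bar\eta^{\,20-s}\mc Z(0)$ is a modular form of weight $10-\frac s2$ with constant term $-2$. For $s=0$ and $s=8$ such a form is unique, which gives the standard result \cite{HM}
\begin{equation}\label{index}
f_H=2f_V-\frac{2\,E_{10-s/2}(\bar q)}{\prod_{d\geq1}(1-\bar q^d)^{20-s}}\,.
\end{equation}
Hence \eqref{result} depends on the hypermultiplet moduli only through the vacuum character $f_V$. It changes only where the chiral algebra jumps, in line with the fact that refined multiplicities of a compact threefold are not deformation invariant \cite{HK,HKK}.

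As a first check, take the $STU$ model, where $s=0$ and there are no internal currents. Then $f_V=1+O(\bar q^2)$ and $f_H=488\,\bar q+\dots$, so that
\begin{equation}\label{STU}
\mc N_1(\ep_-,\ep_+;\ep_+)=488-8\cos(2\pi\ep_-)\cos^2(2\pi\ep_+)\,.
\end{equation}
The spin content is $488\,(0,0)+(\frac12,0)+(\frac12,1)$. In the dual threefold, which is elliptically fibred over a Hirzebruch surface and has $(h^{1,1},h^{2,1})=(3,243)$, the class of the elliptic fibre has $N=1$. Its moduli space of sheaves is the threefold itself. The even cohomology decomposes as $(\frac12,0)+(\frac12,1)$ under the Lefschetz actions of fibre and base, and $b_3=488$. This agrees with \eqref{STU}, whereas the $\bar T$-vector couplings give only one power of $\cos2\pi\ep_+$.

As a second check, take the orbifold $T^4/\mb Z_2$ of \cite{Thesis}, with $s=8$ and a generic $T^4$. Its chiral algebra is the $\mb Z_2$-invariant part of four free bosons and an $E_8$ current algebra. With all functions evaluated at $\bar q$,
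\begin{equation}
f_V=\frac12\left[\frac{E_4}{\prod_d(1-\bar q^d)^{12}}+\frac{\vt_3^6\vt_4^2+\vt_3^2\vt_4^6}{2\prod_d(1-\bar q^d)^8(1+\bar q^d)^4}\right]=1+136\,\bar q+\dots
\end{equation}
Equation \eqref{index} then gives $f_H=1256\,\bar q+\dots$. These numbers count the vector multiplets of $E_7\times SU(2)$ and the $628$ hypermultiplets of the model.

\section{Concluding Remarks}

We have extended the match between heterotic amplitudes and the refined topological string from the field theory limit to the whole perturbative BPS spectrum. The amplitude is computed in an exact background, for any compact K3, and it is not BPS-saturated. Its BPS part is isolated by the holomorphic limit, and the R-symmetry twist is replaced by the auxiliary fugacity $v$. We have also determined what the $\bar T$-vector couplings compute in the same limit, which answers the one-loop form of a question left open in \cite{Thesis}.

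Some problems remain. We have not computed corrections that are non-perturbative in the heterotic coupling, so the instanton result of \cite{AFHNZ2,Thesis} is not extended here. It would be natural to repeat that disc computation with all four twists. Moreover, the multiplicities in \eqref{result} are those of the tree-level heterotic spectrum. Their comparison with the geometric proposals of \cite{KKP,CKS} beyond the first excited level is open. Finally, the Type II dual of \eqref{background} may suggest a corresponding definition at higher genus.

\appendix

\section{Sum over Spin Structures}\label{app:spin}

We derive \eqref{fermion} without assuming an orbifold limit. The characters of $SU(2)$ at level one are
\begin{equation}
\sigma_0(z)=\frac{\vt_3(2z|2\tau)}{\eta}\,,\qquad\sigma_1(z)=\frac{\vt_2(2z|2\tau)}{\eta}\,,
\end{equation}
and the addition formula for theta functions reads
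\begin{equation}\label{addition}
\sigma_0(z)\sigma_1(z')-\sigma_1(z)\sigma_0(z')=\frac{\vt_1(z+z')\,\vt_1(z-z')}{\eta^2}\,.
\end{equation}
For later use, we include a twist $r$ for the $SU(2)$ current algebra of the internal theory. Its Neveu--Schwarz partition function decomposes as $\sigma_0(r)\phi_0+\sigma_1(r)\phi_1$, where $\phi_{0,1}(q,\bar q)$ do not depend on $r$. The fermion parity is $(-1)^{2J}$, and spectral flow to the Ramond sector exchanges $\sigma_0$ and $\sigma_1$. In particular,
\begin{equation}
\mc Z(z)=\sigma_0(z)\,\phi_1-\sigma_1(z)\,\phi_0\,.
\end{equation}

The four space-time fermions realise $SU(2)_+\times SU(2)_-$ at level one. Write $\sigma^\pm=\sigma(\hat b_\pm)$ and $\sigma^r=\sigma(r)$. Their scalar and vector characters are $\sigma_0^+\sigma_0^-$ and $\sigma_1^+\sigma_1^-$, and the two spinor characters are $\sigma_1^+\sigma_0^-$ and $\sigma_0^+\sigma_1^-$. The GSO projection keeps the odd Neveu--Schwarz states and one Ramond chirality, giving
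\begin{multline}
\big(\sigma_1^+\sigma_1^-\sigma_0^r\,\phi_0+\sigma_0^+\sigma_0^-\sigma_1^r\,\phi_1\big)
-\big(\sigma_1^+\sigma_0^-\sigma_1^r\,\phi_0+\sigma_0^+\sigma_1^-\sigma_0^r\,\phi_1\big)\\
=\big(\sigma_0^-\sigma_1^r-\sigma_1^-\sigma_0^r\big)\big(\sigma_0^+\phi_1-\sigma_1^+\phi_0\big)
=\frac{\vt_1(\hat b_-+r)\,\vt_1(\hat b_--r)}{\eta^2}\,\mc Z(\hat b_+)\,.
\end{multline}
The other chirality exchanges $\hat b_+$ and $\hat b_-$. At $r=0$, multiplying by the Gaussian factor that makes the chiral determinants modular covariant gives \eqref{fermion}.

The ground states contribute $4\sin^2(\pi\hat b_-)\,[f_H-2\cos(2\pi\hat b_+)f_V]$. The first factor is the graded character of $(\frac12,0)+2(0,0)$, which gives the spins used in Section~\ref{sec:spec}.

\section{The Non-Holomorphic Determinant}\label{app:det}

With $\omega=m+n\tau$, the bosonic determinant of \cite{Thesis} is
\begin{equation}
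G(\hat a,\hat b)=\prod_{\omega\neq0}\prod_\pm\Big(1+\frac{\hat a}{\bar\omega}\pm\frac{\hat b}{\omega}\Big)^{-1}\,.
\end{equation}
Its logarithm is a sum over even $u,u'\geq0$, not both zero:
\begin{equation}\label{logG}
\log G=\sum_{u,u'}\frac2{u+u'}\binom{u+u'}{u}\,\hat b^{\,u}\hat a^{\,u'}\,\mc E_{u,u'}\,,\qquad
\mc E_{u,u'}=\sum_{\omega\neq0}\frac1{\omega^u\,\bar\omega^{u'}}\,.
\end{equation}
The modular invariant regularisation sets $\mc E_{2,0}=2\zeta(2)\big(E_2-\frac3{\pi\tau_2}\big)$, and $\mc E_{0,2}$ is its conjugate. The series with $u=0$ or $u'=0$ are ordinary Eisenstein series, so that
\begin{equation}
[\mc E_{u,0}]=2\zeta(u)\,,\qquad[\mc E_{0,u'}]=2\zeta(u')\,E_{u'}(\bar q)\,.
\end{equation}

Let now $u,u'\geq2$. The terms with $n=0$ give $2\zeta(u+u')$. For $n\neq0$, decompose $\omega^{-u}\bar\omega^{-u'}$ into partial fractions in $m$. Every term is a negative power of $\omega$ or of $\bar\omega$, multiplied by at least one power of $1/(\omega-\bar\omega)=1/(2in\tau_2)$. By the Lipschitz formula, the sum over $m$ is a power series in $q^{|n|}$ or in $\bar q^{|n|}$. A constant term occurs only for the simple poles, where it is multiplied by the summable factor $n^{1-u-u'}$. Thus $\mc E_{u,u'}$ has an expansion of the type \eqref{class}, with $\bar h\geq0$, and
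\begin{equation}
[\mc E_{u,u'}]=2\zeta(u+u')\,.
\end{equation}

It follows that the $\Phi^{\bar T}_{g,n}$ are of the form \eqref{class}. Furthermore, $[\log G]$ consists of the $n=0$ terms of \eqref{logG}, together with the $\bar q$-dependent terms at $\hat b=0$. Using
\begin{equation}
\log\frac{2\pi z\,\eta^3}{\vt_1(z)}=\sum_{k\geq1}\frac{\zeta(2k)}k\,E_{2k}\,z^{2k}\,,
\end{equation}
we obtain
\begin{equation}\label{Glimit}
[G]=\frac{\pi^2(\hat a^2-\hat b^2)}{\sin\pi(\hat a+\hat b)\,\sin\pi(\hat a-\hat b)}
\prod_{d\geq1}\frac{(1-\bar q^d)^4}{(1-e^{2\pi i\hat a}\bar q^d)^2(1-e^{-2\pi i\hat a}\bar q^d)^2}\,.
\end{equation}
In \cite{Thesis}, $G$ is written as a product of two factors. The first contains $\bar\vt_1(\hat a\pm\hat b)$ at the enhancement point, and the second tends to one as $\tau_2\to\infty$. This agrees with \eqref{Glimit} at order $\bar q^0$. At higher orders in $\bar q$ the second factor does contribute, and it removes $\hat b$ from the oscillators.

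\end{document}
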